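# Every curved strip binds: magnetic Dirac waveguides at all field strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Treust, Raymond and Royer proved that the magnetic Dirac operator on a curved strip has discrete eigenvalues if the field is strong and the scalar potential has a unique, non-degenerate, sufficiently deep minimum. We prove that every non-straight strip has a discrete eigenvalue at every field strength. The same holds for the magnetic Dirichlet Laplacian, which settles the Duclos–Exner problem for strips with compactly supported curvature. In the strong field limit we find the leading asymptotics of each positive Dirac eigenvalue, with no assumption on the potential, and we prove a Weyl law inside the spectral gap.

## 1. Introduction

### Setting

Let $\gamma:\mathbb R\to\mathbb R^2$ be a smooth unit-speed curve with normal $\mathbf n$ and compactly supported curvature $\kappa$. Assume that $\delta\|\kappa\|_\infty<1$ and that $(s,t)\mapsto\gamma(s)+t\mathbf n(s)$ is injective on $\mathbb R\times[-\delta,\delta]$. The strip $\Omega$ is the image of $\Omega_0=\mathbb R\times(-\delta,\delta)$. We write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the norms of $L^2(\Omega)$ and $L^2(\partial\Omega)$.

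There is a unique $\phi\in C^\infty(\overline\Omega)$ such that $\Delta\phi=1$, $\phi|_{\partial\Omega}=0$, and $\phi-(t^2-\delta^2)/2$ is in the Schwartz class [2]. Put $\mathbf A=\nabla\phi^\perp$ and
$$
\mathscr D_h=\sigma\cdot(-ih\nabla-\mathbf A)=\begin{pmatrix}0&d\\ d^\times&0\end{pmatrix},\qquad d^\times=-2ih\,e^{-\phi/h}\partial_{\bar z}\,e^{\phi/h},
$$
where $d$ is the formal adjoint of $d^\times$. The domain consists of the $\Psi\in H^1(\Omega;\mathbb C^2)$ with $-i\sigma_3(\sigma\cdot\mathbf N)\Psi=\Psi$ on $\partial\Omega$, where $\mathbf N$ is the outer normal.

We use the following facts from [1, §§1–2]. The operator $\mathscr D_h$ is self-adjoint, with essential spectrum $\mathbb R\setminus(-\lambda^-_{\rm ess},\lambda^+_{\rm ess})$ and $\lambda^\pm_{\rm ess}(h)>0$. The threshold $\lambda^+_{\rm ess}$ is the infimum over $\xi\in\mathbb R$ of the positive eigenvalues of
$$
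\begin{pmatrix}0&\xi+t-h\partial_t\\ \xi+t+h\partial_t&0\end{pmatrix},\qquad \psi_2(\pm\delta)=\mp\psi_1(\pm\delta).\tag{1}
$$
Moreover, $\lambda^+_{\rm ess}\sim2\sqrt{h/\pi}\,e^{-\delta^2/h}$ as $h\to0$.

Set
$$
N_h(\lambda)=\operatorname{rank}\mathbf 1_{(0,\lambda)}(\mathscr D_h),\qquad \lambda_k^+(h)=\inf\{\lambda>0:N_h(\lambda)\ge k\}.
$$
If $\lambda_k^+<\lambda^+_{\rm ess}$, then $\lambda_k^+$ is the $k$-th positive eigenvalue. Otherwise $\lambda_k^+=\lambda^+_{\rm ess}$.

Fix a conformal map $\varphi:\Omega\to\mathbb D$. The Hardy space is $\mathscr H^2=\{\sqrt{\varphi'}\,f\circ\varphi:f\in H^2(\mathbb D)\}$, with norm $\|\cdot\|_\partial$. As in [1], let
$$
\lambda_k^{\rm eff}(h)=\inf_{\substack{W\subset\mathscr H^2\\ \dim W=k}}\ \sup_{v\in W\setminus\{0\}}\frac{h\|v\|_\partial^2}{\|e^{-\phi/h}v\|^2}.
$$

### Previous results

The main theorem of Le Treust, Raymond and Royer [1] extends work of Barbaroux, Le Treust, Raymond and Stockmeyer [3] on bounded domains. It assumes:

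**(H)** $\phi$ has a unique minimum, this minimum is non-degenerate, and $\phi_{\min}<-\delta^2/2$.

Under (H), for each fixed $k$ and all small $h$, the $k$-th positive eigenvalue exists and $\lambda_k^+\sim\lambda_k^{\rm eff}\sim C_kh^{1-k}e^{2\phi_{\min}/h}$, with explicit $C_k$. Bon-Lavigne, Le Treust, Raymond and Royer [2] verified (H) for sufficiently thin strips for which $\kappa^2$ has a unique, non-degenerate maximum.

Let $H_B=(-i\nabla-B\mathbf A)^2$ with Dirichlet conditions. For $B=0$, every non-straight strip has a bound state [4, 5]. A compactly supported field can destroy it [6]. Whether it survives a uniform field is a long-standing question [7], and Duclos and Exner conjectured that strong uniform fields destroy it. Circular bends were studied numerically in [8]. The conjecture was disproved in [2], where a bound state is found for large $B$ under (H).

To my knowledge, these are the best results available.

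### New results

From now on, **the only additional assumption is $\kappa\not\equiv0$**. It is necessary, since the straight strip has no discrete spectrum.

**Theorem A.**

1. $\phi_{\min}<-\delta^2/2$.
2. For every $h>0$, $\mathscr D_h$ has an eigenvalue in $(0,\lambda_{\rm ess}^+(h))$.
3. For every $B>0$, $H_B$ has an eigenvalue below its essential spectrum.

The next theorem allows several minima and degenerate minima. We show in §6 that $\phi$ attains $\phi_{\min}$ at finitely many points $z_j$. In suitably rotated coordinates centred at $z_j$,
$$
\phi-\phi_{\min}=(c_j+o(1))\,x_1^{2m_j}+(a_j+o(1))\,(x_2-g_j(x_1))^2\qquad(x\to0).\tag{2}
$$
Here $m_j\ge1$ is an integer, $a_j,c_j>0$, $g_j(x_1)=O(x_1^2)$, and $a_j=1/2$ if $m_j\ge2$. Define
$$
d\nu_j=\begin{cases}e^{-2c_jy_1^2-2a_jy_2^2}\,dy_1dy_2\ \text{ on }\mathbb C,&m_j=1,\\[2pt] \sqrt\pi\,e^{-2c_jy^{2m_j}}\,dy\ \text{ on }\mathbb R\subset\mathbb C,&m_j\ge2.\end{cases}
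$$
Let $P_{j,n}\in\mathbb C[\zeta]$ be the monic orthogonal polynomials of $\nu_j$, and let $\Gamma_{j,n}=\int|P_{j,n}|^2d\nu_j$. The Blaschke factors, conformal radii and Szegő kernel are
$$
b_a(z)=\frac{\varphi(z)-\varphi(a)}{1-\overline{\varphi(a)}\varphi(z)},\qquad R_j=\frac1{|b_{z_j}'(z_j)|},\qquad S(z,a)=\frac{\sqrt{\varphi'(z)}\,\overline{\sqrt{\varphi'(a)}}}{2\pi\big(1-\overline{\varphi(a)}\varphi(z)\big)}.
$$

Give each pair $(j,n)$, $n\ge0$, the *exponent* $(2n+1)/(2m_j)$. For each exponent $\alpha$, let $n_j$ be the least integer $n\ge0$ with $(2n+1)/(2m_j)\ge\alpha$. Let $I_\alpha$ be the set of $j$ for which equality holds. Put
$$
K_\alpha=\sum_jn_j,\qquad W_j=\Gamma_{j,n_j}^{1/2}\,R_j^{-n_j}\prod_{l\ne j}|b_{z_l}(z_j)|^{n_l}.
$$
Let $\mu_{\alpha,1}\ge\mu_{\alpha,2}\ge\dots>0$ be the eigenvalues of the positive definite matrix $\big(W_jW_l\,S(z_j,z_l)\big)_{j,l\in I_\alpha}$. Since $K_\alpha$ counts the pairs with exponent less than $\alpha$, every $k\ge1$ has a unique representation $k=K_\alpha+i$ with $1\le i\le|I_\alpha|$.

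**Theorem B.**

1. There are $C,h_0>0$ such that, for all $h<h_0$ and all $k\ge1$,
$$
\lambda_k^+\le\lambda_k^{\rm eff}\le\lambda_k^+\big(1+Ch^{-3/2}\lambda_k^+\big).
$$
In particular, the relative error is $O(h^{-1}e^{-\delta^2/h})$, uniformly in $k$.

2. Fix $k=K_\alpha+i$. For small $h$, $\lambda_k^+$ is a discrete eigenvalue, and
$$
\lambda_k^+(h)=\frac{1+o(1)}{\mu_{\alpha,i}}\;h^{\frac12-\alpha}\,e^{2\phi_{\min}/h}.
$$

For a single minimum this reads
$$
\lambda_k^+\sim\frac{2\pi R_1^{2k-1}}{\Gamma_{1,k-1}}\;h^{\frac12-\frac{2k-1}{2m_1}}\,e^{2\phi_{\min}/h}.
$$
The case $m_1=1$ is the formula of [1].

The last theorem reaches eigenvalues with index of order $1/h$. For $\delta^2/2<c<-\phi_{\min}$, let $V_c$ be the least non-negative superharmonic function on $\Omega$ with $V_c\ge-\phi-c$. Let $\mathcal C_c=\{V_c=-\phi-c\}$ be the contact set.

**Theorem C.** For each such $c$, the set $\mathcal C_c$ has positive area, and
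$$
\lim_{h\to0}h\,N_h(e^{-2c/h})=\frac{|\mathcal C_c|}{2\pi}.
$$
Hence, for small $h$, the number of positive discrete eigenvalues is at least a positive constant times $1/h$.

The main new ingredient is Proposition 1 below. The form $q_\lambda$ of §3 and the idea of projecting onto the Hardy space come from [3]. The long cut-offs go back to [4]. The use of Blaschke products follows the theory of $n$-widths [9]. Hitrik, Sjöstrand and Vogel [10] proved a Weyl law governed by a double obstacle problem for $\bar\partial$ on closed surfaces, by a different method.

Throughout, $u=-\phi\ge0$. In §§2–4 we rescale so that $\delta=1$, which replaces $h$ by $h/\delta^2$ and $B$ by $B\delta^2$. We fix a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and set $\chi_L=\chi(s/L)$.

## 2. Bending increases the torsion function

Put $J=1-t\kappa(s)$, so that $dx=J\,ds\,dt$ and
$$
\|\nabla\eta\|^2=\iint(J^{-1}\eta_s^2+J\eta_t^2)\,ds\,dt.
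$$
For even $f$ we have $\int_{-1}^1fJ\,dt=\int_{-1}^1f\,dt$. If also $f\ge0$, then
$$
\int_{-1}^1\frac fJ\,dt=\int_{-1}^1\frac f{1-\kappa^2t^2}\,dt\le\int_{-1}^1\frac f{1-t^2}\,dt.\tag{3}
$$

Let $u_0=(1-t^2)/2$ and $w=u-u_0$. Since $\Delta u_0=-1+\kappa t/J$,
$$
\int_\Omega\nabla w\cdot\nabla\eta\,dx=\iint\kappa t\,\eta\,ds\,dt\qquad(\eta\in H_0^1(\Omega)).\tag{4}
$$
In particular $w\not\equiv0$, and $\mathcal E:=\|\nabla w\|^2=\iint\kappa tw\,ds\,dt>0$.

**Proposition 1.** Let $\omega\not\equiv0$ be continuous and even on $[-1,1]$, non-increasing on $[0,1]$, and such that $\int_0^1t\,\omega\,dt\ge0$. Then $c:=2\int_0^1(1-t)\,\omega\,dt$ is positive, and
$$
\int_\Omega\omega(t)\,w\,dx\ge\frac c5\,\mathcal E>0.
$$

*Proof.* Let $P(t)=\int_0^t\omega$. This function is odd, concave on $[0,1]$, and satisfies $\int_0^1P=c/2$. Put $e(t)=P(t)-ct$, so that $\int_0^1e=0$.

*Step 1: a bound on $e$.* The hypothesis $\int_0^1t\omega\ge0$ means $P(1)\ge c/2$. Concavity gives $P(1)\le c$. Thus $c\ge0$. If $c=0$, then $P(1)=0$, so $P\ge0$ on $[0,1]$ and has integral zero. This forces $\omega\equiv0$. Hence $c>0$.

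Let $b=c-P(1)\in[0,c/2]$. The function $f=e+b$ is concave on $[0,1]$, with end values $b$ and $0$ and with mean $b$. Favard's inequality states that $\int_0^1f^2\le\frac43(\int_0^1f)^2$ for concave $f\ge0$. (It is an equality for tent functions, including $t$ and $1-t$. Every such $f$ is a positive superposition of tents, so Minkowski's inequality gives the general case.) Hence $\int_0^1e^2\le b^2/3$, and
$$
\int_{-1}^1e^2\,dt\le\frac{c^2}6.\tag{5}
$$

*Step 2: an identity.* The function $Q(t)=\int_{-1}^tP$ is even and vanishes at $\pm1$. Take $\eta=Q\chi_L$ in (4). The right side vanishes by parity, and letting $L\to\infty$ gives $\iint JPw_t\,ds\,dt=0$. Integrating by parts in $t$, we obtain
$$
\int_\Omega\omega w\,dx=\iint\kappa Pw\,ds\,dt=c\,\mathcal E+\int_{\mathbb R}\kappa a\,ds,\qquad a(s):=\int_{-1}^1e\,w\,dt.\tag{6}
$$

*Step 3: the remainder.* Let $p(t)=\frac{15}4t(1-t^2)$. Then
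$$
\int_{-1}^1tp=1,\qquad\int_{-1}^1\frac{p^2}{1-t^2}=\frac{15}4,\qquad\int_{-1}^1p'^2=\frac{45}2,\qquad-p''=\frac{6p}{1-t^2}.
$$
With $\eta=a(s)p(t)$, equations (4) and (3) give
$$
\Big|\int\kappa a\,ds\Big|\le\sqrt{\mathcal E}\,\|\nabla\eta\|,\qquad\|\nabla\eta\|^2\le\frac{15}4\int(a'^2+6a^2)\,ds.\tag{7}
$$

The function $Y(t)=\int_0^te$ is even and vanishes at $0$ and $\pm1$. The equation for $p$ yields
$$
\int_0^1\Big(e^2-\frac{6Y^2}{1-t^2}\Big)dt=\int_0^1p^2\,\big|(Y/p)'\big|^2dt\ge0.
$$
We have $a'=\int ew_s\,dt$ and $a=-\int Yw_t\,dt$. By the Cauchy–Schwarz inequality, (3) and (5),
$$
a'^2\le\int e^2J\,dt\int\frac{w_s^2}J\,dt\le\frac{c^2}6\int\frac{w_s^2}J\,dt,
$$
$$
6a^2\le\int\frac{6Y^2}J\,dt\int Jw_t^2\,dt\le\frac{c^2}6\int Jw_t^2\,dt.
$$
Thus $\|\nabla\eta\|^2\le\frac58c^2\mathcal E$. By (6) and (7),
$$
\int_\Omega\omega w\,dx\ge\big(1-\sqrt{5/8}\big)\,c\,\mathcal E\ge\frac c5\,\mathcal E.\qquad\square
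$$

**Proof of Theorem A(1).** Let $\omega$ run through a symmetric decreasing approximation of the Dirac mass at $0$. Then $c\to1$, so $\int w(s,0)\,ds\ge\mathcal E/5>0$. Hence $u>1/2$ somewhere on $\gamma$. $\square$

## 3. The Dirac operator at every field strength

For $\lambda>0$ and $f\in H^1(\Omega)$, put
$$
q_\lambda(f)=\|d^\times f\|^2+h\lambda\|f\|_\partial^2-\lambda^2\|f\|^2.
$$
We need a version of the min-max principle of [3, 1] that holds on the strip for every $h$.

**Lemma 2.** $N_h(\lambda)$ is the supremum of the dimensions of the subspaces of $H^1(\Omega)$ on which $q_\lambda$ is negative definite.

*Proof.* For $\Psi=(\psi_1,\psi_2)\in\operatorname{Dom}\mathscr D_h$ and $f\in H^1$, integration by parts and the boundary condition give
$$
\langle d\psi_2,f\rangle=\langle\psi_2,d^\times f\rangle+h\langle\psi_1,f\rangle_\partial.\tag{8}
$$
Hence $\langle\mathscr D_h\Psi,\Psi\rangle=2\operatorname{Re}\langle d\psi_2,\psi_1\rangle-h\|\psi_1\|_\partial^2$, and
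$$
\|\mathscr D_h\Psi\|^2-\lambda\langle\mathscr D_h\Psi,\Psi\rangle=\|d\psi_2-\lambda\psi_1\|^2+q_\lambda(\psi_1).
$$
The left side is negative for every non-zero $\Psi$ in the range of $\mathbf 1_{(0,\lambda)}(\mathscr D_h)$. So $\Psi\mapsto\psi_1$ maps this range injectively onto a subspace on which $q_\lambda$ is negative definite.

For the converse, we first check that $\mathscr D_h$ is invertible. If $\mathscr D_h\Psi=0$, then (8) with $f=\psi_1$ and the boundary condition show that $\Psi$ vanishes on $\partial\Omega$. Then $e^{\phi/h}\psi_1$ and $e^{-\phi/h}\overline{\psi_2}$ are holomorphic functions in $H_0^1$, so $\Psi=0$. Also, $0$ is not in the essential spectrum.

Given $f\in H^1$, set $F=(f,\lambda^{-1}d^\times f)$, $\Psi=\mathscr D_h^{-1}F$ and $g=\psi_1-f/\lambda$. Then $d\psi_2=f$ and $d^\times g=0$, so (8) gives $\langle f,g\rangle=h\langle\psi_1,g\rangle_\partial$. Therefore
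$$
\langle F,\mathscr D_h^{-1}F\rangle=2\lambda^{-1}\|f\|^2+h\|g\|_\partial^2-h\lambda^{-2}\|f\|_\partial^2,
$$
that is,
$$
\langle F,(\mathscr D_h^{-1}-\lambda^{-1})F\rangle=h\|g\|_\partial^2-\lambda^{-3}q_\lambda(f).
$$
A subspace on which $q_\lambda$ is negative definite thus gives one of the same dimension on which $\mathscr D_h^{-1}>\lambda^{-1}$. Its dimension is at most $N_h(\lambda)$. $\square$

Write $B=1/h$. For $E\ge0$, let $\theta_E$ be the solution of
$$
\theta'=2E+2Bt\sin\theta,\qquad\theta(0)=0.
$$
It is odd. For each $t>0$, $\theta_E(t)$ increases continuously and strictly from $0$ to $\infty$ with $E$. Define $E_0>0$ by $\theta_{E_0}(1)=\pi/2$. The function $\theta_{E_0}$ can cross multiples of $\pi$ only upwards. So it lies in $(0,\pi)$ on $(0,1]$, and it is increasing there.

**Lemma 3.** $\lambda^+_{\rm ess}(h)=hE_0$.

*Proof.* Let $hE>0$ be an eigenvalue of (1). Write a real eigenfunction as $R(t)\big(\cos\frac\vartheta2,-\sin\frac\vartheta2\big)$. Then
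$$
\vartheta'=2E+2B(t+\xi)\sin\vartheta,\qquad\vartheta(-1)=-\frac\pi2,\qquad\vartheta(1)\in\frac\pi2+2\pi\mathbb Z.
$$
Conversely, every such $\vartheta$ gives an eigenfunction, so $hE_0$ is an eigenvalue for $\xi=0$. It remains to show that $E\ge E_0$ for every $\xi$.

Multiples of $\pi$ are crossed only upwards. Hence $\vartheta(1)\ge\pi/2$, and $\vartheta$ has a unique zero $t_0$. On the interval $\{|\vartheta|<\pi\}$, $\sin\vartheta$ has the sign of $t-t_0$. Moreover,
$$
\vartheta''-2B(t+\xi)\cos\vartheta\cdot\vartheta'=2B\sin\vartheta,\qquad\vartheta'(t_0)=2E>0.
$$
Multiplying by an integrating factor shows that $\vartheta'>0$ on this interval.

Let $T:[-\frac\pi2,\frac\pi2]\to[-1,1]$ be the inverse function, and put $D(\beta)=\frac12\big(T(\beta)-T(-\beta)\big)$. By the inequality between the arithmetic and harmonic means,
$$
D'(\beta)\ge\frac2{1/T'(\beta)+1/T'(-\beta)}=\frac1{2E+2BD(\beta)\sin\beta}.
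$$
So the inverse of $D$ is a subsolution of the equation for $\theta_E$, and it vanishes at $0$. It follows that $\theta_E(D(\pi/2))\ge\pi/2$, where $0<D(\pi/2)\le1$. Since $\theta_{E_0}\le\pi/2$ on $[0,1]$, we get $E\ge E_0$. $\square$

**Proof of Theorem A(2).** Let $r=\tan(\theta_{E_0}/2)$, so that $r'=E_0(1+r^2)+2Btr$ and $r(\pm1)=\pm1$. Put
$$
v(t)=\exp\Big(-E_0\int_0^tr\Big),\qquad\omega=e^{2Bu_0}v^2(1-r^2).
$$
Each factor of $\omega$ is even, non-negative and decreasing on $[0,1]$, so Proposition 1 applies. Differentiation gives $(e^{2Bu_0}v^2r)'=E_0\omega$, and hence
$$
E_0\int_{-1}^1\omega\,dt=2v(1)^2.\tag{9}
$$

Take $f_L=e^{Bu}v\chi_L$. Since $v\chi_L$ is real, $|d^\times f_L|=he^{Bu}|\nabla(v\chi_L)|$. Using $J(s,1)+J(s,-1)=2$ and then (9), we find
$$
\begin{aligned}
h^{-2}q_{hE_0}(f_L)&=-E_0^2\int_\Omega\chi_L^2\,\omega\,e^{2Bw}dx+2E_0v(1)^2\int_{\mathbb R}\chi_L^2\,ds+O(L^{-1})\\
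&=-E_0^2\int_\Omega\chi_L^2\,\omega\,(e^{2Bw}-1)\,dx+O(L^{-1}).
\end{aligned}
$$
As $L\to\infty$, the limit is at most $-2BE_0^2\int_\Omega\omega w\,dx$, which is negative by Proposition 1. Lemmas 2 and 3 give $N_h(\lambda^+_{\rm ess})\ge1$. $\square$

## 4. The Dirichlet Laplacian: proof of Theorem A(3)

We use two facts from [2, §2]. First, $\inf\operatorname{sp}_{\rm ess}H_B$ is the infimum over $\xi$ of the lowest Dirichlet eigenvalue of $-\partial_t^2+B^2(t+\xi)^2$ on $(-1,1)$. Second, for real $V\in H_0^1(\Omega)$, the quadratic form of $H_B-B$ at $e^{Bu}V$ equals $\int_\Omega e^{2Bu}|\nabla V|^2$.

By translation and symmetric decreasing rearrangement, the infimum over $\xi$ is attained at $\xi=0$. Call it $B+\Lambda$. Comparison with the harmonic oscillator on $\mathbb R$ gives $\Lambda>0$. It suffices to find a real $V\in H^1_0(\Omega)$ with
$$
\mathcal Q(V):=\int_\Omega e^{2Bu}\big(|\nabla V|^2-\Lambda V^2\big)dx<0.
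$$

Write the positive ground state for $\xi=0$ as $e^{Bu_0}v$. Then $v$ is even and analytic, $v(\pm1)=0$, and $v''-2Btv'+\Lambda v=0$. Thus $v=F(u_0)$ with $F$ smooth on $[0,\frac12]$ and $F(0)=0$. Evaluating $F$ and its derivatives at $u_0(t)$, we have
$$
t^2(F''+2BF')=F'-\Lambda F.\tag{10}
$$
Extend $F$ affinely to a $C^1$ function on $[0,\infty)$, and set
$$
G(\tau)=\int_0^\tau e^{2B\sigma}F'(\sigma)^2d\sigma,\qquad\Phi(\tau)=\Lambda e^{2B\tau}F(\tau)^2-G(\tau).
$$

*Step 1: $\Phi$ is convex.* We have $\Phi'=e^{2B\tau}(2B\Lambda F^2+2\Lambda FF'-F'^2)$. For $\tau=u_0(t)$ with $0<t\le1$, equation (10) gives
$$
e^{-2B\tau}\Phi''=4B^2\Lambda F^2+4B\Lambda FF'+2(B+\Lambda)F'^2-\frac2{t^2}(F'-\Lambda F)^2.\tag{11}
$$

The identity $-e^{-Bt^2}v'(t)=\Lambda\int_0^te^{-B\sigma^2}v(\sigma)\,d\sigma$ shows first that $v'<0$ on $(0,1]$, and then that $-v'\ge\Lambda tv$. Hence $F'>0$, and
$$
\rho(t):=\Lambda F/F'=-\Lambda tv/v'\in[0,1],\qquad\rho(0)=1.
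$$
The equation for $v$ gives
$$
t\rho'=\rho-\rho^2-2Bt^2\rho-\Lambda t^2\ge-(2B+\Lambda)t^2.
$$
Therefore $(1-\rho)^2\le1-\rho\le(B+\Lambda)t^2$. The last two terms of (11) thus have a non-negative sum, and $\Phi''\ge0$ on $[0,\frac12)$.

On $[\frac12,\infty)$ we have $F'=\Lambda F(\frac12)$. There $2B\Lambda F^2+2\Lambda FF'-F'^2$ is positive and increasing, so $\Phi'$ is increasing. Since $\Phi'$ is continuous, $\Phi$ is convex.

*Step 2: the weight.* Integration by parts gives
$$
\int_{-1}^1G(u_0)\,dt=\int_{-1}^1e^{2Bu_0}v'^2\,dt=\Lambda\int_{-1}^1e^{2Bu_0}v^2\,dt,
$$
so $\int_{-1}^1\Phi(u_0)\,dt=0$. Since $\Phi$ is convex and $\Phi(0)=0$, this forces $\Phi(\frac12)\ge0$.

Let $\omega=\Phi'(u_0)$. It is even and non-increasing on $[0,1]$, with $\int_0^1t\omega\,dt=\Phi(\frac12)\ge0$ and $\omega(1)=-F'(0)^2\ne0$. So Proposition 1 applies.

*Step 3: the trial function.* Take $V_L=F(u)\chi_L$. Both $\|\nabla\chi_L\|^2$ and the $L^1$ norm of $\nabla u\cdot\nabla\chi_L=\nabla w\cdot\nabla\chi_L$ are $O(L^{-1})$. Testing $-\Delta u=1$ against $\chi_L^2G(u)$ gives
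$$
\int_\Omega\chi_L^2G'(u)|\nabla u|^2dx=\int_\Omega\chi_L^2G(u)\,dx+O(L^{-1}).
$$
Hence $\mathcal Q(V_L)=-\int_\Omega\chi_L^2\Phi(u)\,dx+O(L^{-1})$. Also $\int_\Omega\chi_L^2\Phi(u_0)\,dx=0$ by Step 2. Convexity and Proposition 1 now give
$$
\lim_{L\to\infty}\mathcal Q(V_L)=-\int_\Omega\big(\Phi(u)-\Phi(u_0)\big)dx\le-\int_\Omega\omega w\,dx<0.\qquad\square
$$

## 5. Reduction to the Hardy space

We return to general $\delta$. We need two standard facts: $\mathscr H^2$ embeds continuously in $L^2(\Omega)$, and the holomorphic functions in $H^1(\Omega)$ form a dense subspace of $\mathscr H^2$.

On $\Omega_0$ both follow from the Paley–Wiener description of the Hardy space; see [11] and [1, Appendix A]. They transfer to $\Omega$ as follows. Let $g:\Omega\to\Omega_0$ be a conformal map sending each end to the corresponding end. The function $\operatorname{Im}g-t$ is bounded, vanishes on $\partial\Omega$, and is harmonic in the straight ends. It therefore decays exponentially there, with its derivatives. Together with boundary regularity and Hopf's lemma, this shows that $|g'|$ is bounded above and away from zero. So composition with $g$ is an isomorphism for each of $L^2$, $H^1$ and $\mathscr H^2$.

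**Proof of Theorem B(1).** For holomorphic $v\in H^1$,
$$
q_\lambda(e^{u/h}v)=\lambda\big(h\|v\|_\partial^2-\lambda\|e^{u/h}v\|^2\big).
$$
Density and Lemma 2 give $\lambda_k^+\le\lambda_k^{\rm eff}$.

For the other inequality, let $h\le1$, $f\in H^1$ and $X=\|d^\times f\|$. The Dirichlet realization of $d^\times d=(-ih\nabla-\mathbf A)^2+h$ is bounded below by $2h$. Let $\eta\in H^2(\Omega)\cap H_0^1(\Omega)$ solve $d^\times d\eta=d^\times f$, and put $f_1=d\eta$ and $f_0=f-f_1$. Then $f_0\in H^1$, $d^\times f_0=0$ and $f_0\perp f_1$. Moreover,
$$
\|\eta\|\le\frac X{2h},\qquad\|f_1\|^2=\langle d^\times f,\eta\rangle\le\frac{X^2}{2h}.
$$
Since $\mathbf A$ and its derivatives are bounded, the equation and elliptic regularity give successively
$$
\|\eta\|_{H^1}\le Ch^{-2}X,\qquad\|\eta\|_{H^2}\le Ch^{-3}X,\qquad\|f_1\|_{H^1}\le Ch^{-2}X.
$$
The trace inequality then yields $\|f_1\|_\partial^2\le C\|f_1\|\|f_1\|_{H^1}\le Ch^{-5/2}X^2$.

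Take $h$ so small that $\lambda^+_{\rm ess}<\sqrt h$, and let $\lambda_k^+<\lambda<\sqrt h$. By Lemma 2, $q_\lambda$ is negative definite on some $k$-dimensional space. For $f\ne0$ in this space,
$$
\tfrac12X^2+h\lambda\|f\|_\partial^2<\lambda^2\|f_0\|^2.
$$
By the Cauchy–Schwarz inequality,
$$
h\lambda\|f_0\|_\partial^2\le(1+C\lambda h^{-3/2})\big(h\lambda\|f\|_\partial^2+\tfrac12X^2\big)<(1+C\lambda h^{-3/2})\,\lambda^2\|f_0\|^2.
$$
So $f\mapsto e^{\phi/h}f_0\in\mathscr H^2$ is injective on this space, and $\lambda_k^{\rm eff}\le\lambda(1+C\lambda h^{-3/2})$. Let $\lambda\downarrow\lambda_k^+$. $\square$

## 6. Proof of Theorem B(2)

### The minima of $\phi$

By Theorem A(1), $Z=\{\phi=\phi_{\min}\}$ is a non-empty compact subset of $\Omega$, and $\phi-\phi_{\min}$ is bounded away from zero outside any neighbourhood of $Z$.

At a point of $Z$ the Hessian is non-negative with trace $1$. Rotate the coordinates so that it is diagonal with $\partial_2^2\phi\ge1/2$. Since $\phi$ is analytic, the equation $\partial_2\phi=0$ defines an analytic curve $x_2=g(x_1)=O(x_1^2)$. Taylor's formula in $x_2$ gives
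$$
\phi(x)=\phi(x_1,g(x_1))+\big(\tfrac12\partial_2^2\phi(0)+o(1)\big)(x_2-g(x_1))^2.
$$
If $\phi(x_1,g(x_1))$ is not constant, we obtain (2), and the point is isolated in $Z$. Otherwise $Z$ is locally an analytic arc.

The non-isolated points of $Z$ therefore form a compact one-dimensional manifold without boundary. If it were non-empty, it would contain a Jordan curve. The interior of this curve lies in the simply connected domain $\Omega$, and the strong maximum principle would give $\phi<\phi_{\min}$ there. This is impossible, so $Z$ is finite and (2) holds at each of its points.

### Rescaling

Fix an exponent $\alpha$, and write $K=K_\alpha$ and $P_j=P_{j,n_j}$. Define
$$
T_h(v)=h^{-\frac12-\alpha}\int_\Omega e^{-2(\phi-\phi_{\min})/h}|v|^2dx,\qquad\tau_k=\sup_{\substack{W\subset\mathscr H^2\\\dim W=k}}\ \min_{v\in W\setminus\{0\}}\frac{T_h(v)}{\|v\|_\partial^2}.
$$
Then $\lambda_k^{\rm eff}=h^{\frac12-\alpha}e^{2\phi_{\min}/h}/\tau_k$. We show that $\tau_{K+i}\to\mu_{\alpha,i}$.

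Choose small disjoint discs $U_j$ centred at the $z_j$. Put $\ell_j=h^{1/(2m_j)}$, and use the holomorphic coordinate $\zeta=(x_1+ix_2)/\ell_j$ on $U_j$. Let $\nu_{j,h}$ be the image under $\zeta$ of the measure
$$
h^{-1/2}\ell_j^{-1}e^{-2(\phi-\phi_{\min})/h}\,\mathbf 1_{U_j}\,dx.
$$
Substitute $x_1=\ell_jy_1$ and $x_2=g_j(x_1)+\sqrt h\,y_2$. Then $|\zeta|\le C|y|$, and by (2) the density in $y$ is at most $e^{-c_jy_1^{2m_j}-a_jy_2^2}$. By dominated convergence, $\int\psi\,d\nu_{j,h}\to\int\psi\,d\nu_j$ for every continuous $\psi$ of polynomial growth. Since $\mathscr H^2\subset L^2$, there is $\varepsilon>0$ with
$$
T_h(v)=\sum_jh^{-\alpha}\ell_j\int|v|^2d\nu_{j,h}+O(e^{-\varepsilon/h})\|v\|_\partial^2.\tag{12}
$$

### Two families of functions

Let $\mathcal B_h$ be the product of the $K$ factors $b_a$, where for each $j$ the point $a\in U_j$ runs through the zeros of $P_j(\zeta)$, with multiplicity. Multiplication by $\mathcal B_h$ is an isometry of $\mathscr H^2$ whose range has codimension $K$. On $U_j$,
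$$
\mathcal B_h=\ell_j^{n_j}P_j(\zeta)\,\beta_{j,h},
$$
where $\beta_{j,h}$ is bounded in $C^1(U_j)$ uniformly in $h$, and $\Gamma_{j,n_j}^{1/2}|\beta_{j,h}(z_j)|\to W_j$.

By Hermite interpolation in the disc, there is a fixed $K$-dimensional space $\mathcal V\subset\mathscr H^2$ with two properties. The numbers $v^{(n)}(z_j)$, $n<n_j$, are coordinates on $\mathcal V$, and $v^{(n_j)}(z_j)=0$ for all $j$ and all $v\in\mathcal V$.

Let $v\in\mathcal V$, $f\in\mathscr H^2$ and $M=\|v\|_\partial+\|f\|_\partial$. Taylor's formula and Cauchy's estimates give, on $U_j$,
$$
v+\mathcal B_hf=p_j(\zeta)+\ell_j^{n_j}\beta_{j,h}(z_j)f(z_j)P_j(\zeta)+O\big(\ell_j^{n_j+1}(1+|\zeta|)^{n_j+1}\big)M,
$$
where $p_j$ is the Taylor polynomial of $v$ of degree less than $n_j$, written in the variable $\zeta$.

The factor $h^{-\alpha}\ell_j^{2n+1}$ tends to $\infty$ if $n<n_j$. It equals $1$ if $n=n_j$ and $j\in I_\alpha$, and it tends to $0$ in all other cases. On polynomials of degree at most $n_j$, the ratio of the norms of $L^2(\nu_{j,h})$ and $L^2(\nu_j)$ tends to $1$ uniformly. Finally, $p_j\perp P_j$ in $L^2(\nu_j)$. So (12) gives, uniformly in $v$ and $f$,
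$$
T_h(v+\mathcal B_hf)^{1/2}=(1+o(1))\big(A_h(v)+T_0(f)\big)^{1/2}+o(1)M.\tag{13}
$$
Here
$$
T_0(f)=\sum_{j\in I_\alpha}W_j^2|f(z_j)|^2,\qquad A_h(v)=\sum_jh^{-\alpha}\ell_j\int|p_j|^2d\nu_j\ge L_h\|v\|_\partial^2,
$$
with $L_h\to\infty$. Since $S$ is the reproducing kernel of $\mathscr H^2$, the non-zero eigenvalues of the form $T_0$ are the $\mu_{\alpha,i}$.

### Conclusion

Every subspace of dimension $K+i$ meets $\mathcal B_h\mathscr H^2$ in dimension at least $i$. So (13) with $v=0$ gives $\tau_{K+i}\le\mu_{\alpha,i}+o(1)$.

Conversely, let $f$ lie in the span of the first $i$ eigenvectors of $T_0$. Then
$$
A_h(v)+T_0(f)\ge L_h\|v\|_\partial^2+\mu_{\alpha,i}\|f\|_\partial^2\ge\big(L_h^{-1}+\mu_{\alpha,i}^{-1}\big)^{-1}M^2.
$$
By (13), $T_h(v+\mathcal B_hf)\ge(\mu_{\alpha,i}-o(1))M^2$. Hence these functions $v+\mathcal B_hf$ form a space of dimension $K+i$. Since $\|v+\mathcal B_hf\|_\partial\le M$, we get $\tau_{K+i}\ge\mu_{\alpha,i}-o(1)$.

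Theorem B(1) transfers the asymptotics to $\lambda_k^+$. By Theorem A(1), $\lambda_k^+<\lambda^+_{\rm ess}$ for small $h$. $\square$

## 7. Proof of Theorem C

For $c>\delta^2/2$, the set $\{u\ge c\}$ is compact in $\Omega$. We apply the classical theory of the obstacle problem [12, Ch. 1] after mapping $\Omega$ to the disc. It gives $V_c\in C^{1,1}_{\rm loc}$ and $-\Delta V_c=\mathbf 1_{\mathcal C_c}$, with zero boundary values. Thus
$$
V_c(z)=-\frac1{2\pi}\int_{\mathcal C_c}\log|b_a(z)|\,da,\qquad\mathcal C_c\subset\{u\ge c\},
$$
where $da$ is area measure. Since $V_c\not\equiv0$, we have $|\mathcal C_c|>0$.

By minimality, $|V_c-V_{c'}|\le|c-c'|$. Locally in $c$, we have $|\mathcal C_c|=-\int V_c\,\Delta\psi$ for a fixed cut-off $\psi\in C_c^\infty(\Omega)$. So $|\mathcal C_c|$ is continuous in $c$.

*Step 1: discretization.* Tile the plane by half-open squares $Q$ of side $h^{1/4}$. In each one, choose $\lfloor|Q\cap\mathcal C_c|/(2\pi h)\rfloor$ points of $\sqrt h\,\mathbb Z^2$. This is possible for small $h$. The resulting points $a_1,\dots,a_n$ lie within $2h^{1/4}$ of $\mathcal C_c$, and
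$$
2\pi h\sum_i\delta_{a_i}\rightharpoonup\mathbf 1_{\mathcal C_c}\,da,\qquad2\pi hn\to|\mathcal C_c|.
$$
Put $\mathcal B=\prod_ib_{a_i}$ and $\mathcal B_i=\mathcal B/b_{a_i}$. We claim that, with uniform errors,
$$
h\log|\mathcal B|\le-V_c+o(1)\ \text{ on }\{u\ge c\},\qquad h\log|\mathcal B_i(a_i)|\ge-V_c(a_i)-o(1).\tag{14}
$$

To see this, fix $\varepsilon\in(0,1)$ and replace $\log|b_a(z)|$ by the larger continuous kernel $\log\max(|b_a(z)|,\varepsilon)$. The corresponding sums converge uniformly on compact sets, and their limit is $-V_c+O(\varepsilon^2)$. Letting $\varepsilon\to0$ proves the first bound. For the second, note that $|z-a|\le C|b_a(z)|$ on compact sets. The truncation therefore changes $h\log|\mathcal B_i(a_i)|$ by at most
$$
h\sum_{k\in\mathbb Z^2\setminus\{0\}}\log_+\frac{C\varepsilon}{\sqrt h\,|k|}\le C'\varepsilon^2.
$$
This proves (14).

*Step 2: a lower bound for $\lambda_{n+1}^{\rm eff}$.* By (14) and $|\mathcal B|\le1$, we have $u+h\log|\mathcal B|\le c+o(1)$ on all of $\Omega$. So $\|e^{u/h}v\|\le e^{(c+o(1))/h}\|v\|_\partial$ on $\mathcal B\mathscr H^2$, which has codimension $n$. Hence
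$$
\lambda_{n+1}^{\rm eff}\ge e^{-2(c+o(1))/h}.\tag{15}
$$

*Step 3: an upper bound for $\lambda_n^{\rm eff}$.* Consider the $n$-dimensional space of functions $v=\sqrt{\varphi'}\sum_iy_i\mathcal B_i$ with $y\in\mathbb C^n$. Then
$$
v(a_i)=\sqrt{\varphi'(a_i)}\,y_i\,\mathcal B_i(a_i),\qquad\|v\|_\partial\le\sqrt{2\pi}\sum_i|y_i|.
$$
We have $V_c(a_i)=u(a_i)-c+o(1)$. The mean value inequality on a disc of radius $h$ gives $e^{u(a_i)/h}|v(a_i)|\le Ch^{-1}\|e^{u/h}v\|$. Combining these facts with (14) and $n=O(1/h)$, we obtain $\|v\|_\partial\le e^{-(c-o(1))/h}\|e^{u/h}v\|$. Hence
$$
\lambda_n^{\rm eff}\le e^{-2(c-o(1))/h}.\tag{16}
$$

By Theorem B(1), the bounds (15) and (16) also hold for $\lambda_{n+1}^+$ and $\lambda_n^+$. Applying them with $c\mp\varepsilon$ in place of $c$ gives
$$
|\mathcal C_{c+\varepsilon}|-o(1)\le2\pi h\,N_h(e^{-2c/h})\le|\mathcal C_{c-\varepsilon}|+o(1).
$$
Let $h\to0$ and then $\varepsilon\to0$. Finally, $e^{-2c/h}<\lambda_{\rm ess}^+$ for small $h$, so the eigenvalues counted are discrete. $\square$
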